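\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Brill-Noether loci in $M(2,K)$]{A short proof of non-emptiness for
Brill-Noether loci in $M(2,K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a Petri curve of genus $g$. Lange, Newstead and Park produced stable
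bundles on $C$ with rank $2$, canonical determinant and $k$ sections by showing
that a cohomology class on the Hecke correspondence is non-zero. We give a short
proof of their theorem with a better bound. Modulo a prime, a suitable
intersection number is a sum over a finite field in which only one term survives.
The same method gives the bound conjectured by Bertram, Feinberg and Mukai to
leading order in $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a curve of genus $g\ge2$ and $K$ its canonical bundle. Stable bundles
on $C$ of rank $2$ and determinant $K$ have a moduli space $M(2,K)$, which
contains, for each integer $k\ge1$, the Brill-Noether locus
$$
B(2,K,k):=\{F\in M(2,K)\;|\;h^0(F)\ge k\}.
$$
Its expected dimension is
$$
\beta(2,K,k):=3g-3-\frac{k(k+1)}2 .
$$
The existence problem for these loci goes back to Bertram and Feinberg \cite{bf}
and Mukai \cite{m}.

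\medskip\noindent
{\bf Conjecture.} {\it $B(2,K,k)$ is non-empty whenever $\beta(2,K,k)\ge0$.}
\medskip

Thus bundles should exist from about $g=\frac{k^2}6$ onwards. For a general
curve, degeneration methods give existence from about $g=\frac{k^2}4$ (Teixidor
\cite{t1}) and from about $g=\frac{11k^2}{48}$ (Zhang \cite{z}). For results in
low genus, see the survey \cite[Section 4]{n2} and also \cite{caz,fv}.

Lange, Newstead and Park \cite{lnp}, developing an idea in \cite{bf} and
\cite{m1}, work instead on the Hecke correspondence $H$. There the condition
$h^0\ge k$ defines a cohomology class $b_H(k)$ (see Section 2). Their main result
has two parts: the class detects non-emptiness of $B(2,K,k)$, and it is non-zero
in an explicit range. The purpose of this paper is to give simpler proofs of both.
The first part is the following (see \cite[Theorem 3.5 and Remark 3.6]{lnp}).

\medskip\noindent
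{\bf Theorem \ref{thmA}.} {\it Let $(g,k)\ne(2,2),(4,4)$. If $C$ is a Petri curve
and $b_H(k)\ne0$, then $B(2,K,k)\ne\emptyset$. For general $C$, the converse also
holds.}
\medskip

The second part \cite[Theorem 5.3]{lnp} asserts that $b_H(k)\ne0$ when $g$ is an
odd prime with $g-1\ge\max\{\frac{k(k-1)}4,2k-1\}$. It is contained in the case
$\ell=g$ of our next theorem.

\medskip\noindent
{\bf Theorem \ref{thmB}.} {\it Let $\ell$ be a prime with $\ell>2k$ and
$\ell-1\ge\frac{k(k-3)}4$. If $g\ge\ell$, then $b_H(k)\ne0$. If in addition $C$
is a Petri curve, then $B(2,K,k)\ne\emptyset$.}
\medskip

The bound $\frac{k(k-3)}4$ was predicted in \cite{lnp} as a consequence of
Conjecture 4.9 of that paper, which we prove on the way.

We keep from \cite{lnp} the idea of reducing Thaddeus' intersection numbers modulo
a prime. Two observations then remove most of the computation. The first is that
the determinant defining $b_H(k)$ is insensitive to even power series. Consequently
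the part of it which matters modulo $\ell$ is a unit times
\begin{equation}\label{eqf}
f_k(x):=\prod_{i,j\ge1,\ i+j\le k+1}(x+i-j)
\end{equation}
(Section 4). This replaces the recurrences and the estimates for values, degrees
and zeros in \cite[Section 4]{lnp}. (In odd degree, an analogous factorization was
obtained from recurrences by Lange, Newstead and Strehl \cite{lns}.) The second
observation is that, modulo $\ell$, integration becomes summation over
$x\in\FF_\ell$ (Section 5). Such sums are invariant under affine changes of $x$, so
no binomial calculation is needed to pass to $H$. It then suffices to write down a
multiple of $f_k$ which vanishes at all points of $\FF_\ell$ but one.

For Theorem \ref{thmA} we count parameters as in \cite[Lemma 3.4]{lnp}, but with
extensions of odd degree. This makes the count uniform, and no results for small
$g$ or $k$ are needed (Section 3).

A different multiple of $f_k$ gives a result which, as far as we know, is new.

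\medskip\noindent
{\bf Theorem \ref{thmC}.} {\it The conclusions of Theorem \ref{thmB} also hold
for every prime $\ell>2k$ with $6\ell\ge k^2+9k-2$.}
\medskip

In particular, the conjectured coefficient $\frac16$ of $k^2$ is correct
(Corollary \ref{corC}). We do not prove the full conjecture, nor do we revisit the
computer calculations of \cite[Section 6]{lnp}. No result of \cite{lnp} is used
in our proofs.

All curves are smooth, projective and defined over $\CC$, and cohomology has
rational coefficients. We call $C$ a {\em Petri} curve when
$H^0(M)\otimes H^0(KM^{-1})\ra H^0(K)$ is injective for all line bundles $M$. On
such a curve, line bundles of degree $g-1$ with $h^0=s$ exist only if $g\ge s^2$,
and they depend on $g-s^2$ parameters \cite[Chapter IV]{acgh}. We put
$N:=\frac{k(k+1)}2$ and write $\ZZ_{(\ell)}$ for the ring of rational numbers with
denominator prime to $\ell$.

\section{Preliminaries}

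Fix $p\in C$. Let $M(2,K(p))$ be the smooth projective variety of dimension $3g-3$
which parametrizes stable bundles of rank $2$ and determinant $K(p)$. Normalize the
universal bundle $\cE$ so that $\det\cE=K(p)\boxtimes L$, where $L$ is the ample
generator of the Picard group. With $\varphi$ the class of a point of $C$,
Newstead's classes $\alpha,\beta,\gamma$ \cite{n} are defined by
\begin{equation}\label{eqE}
c_1(\cE)=\alpha+(2g-1)\varphi,\qquad
c_1(\cE)^2-4c_2(\cE)=\beta-4\psi-2\alpha\varphi
\end{equation}
and $\psi^2=\gamma\varphi$, where $\psi\in H^1(C)\otimes H^3(M(2,K(p)))$.

\begin{prop}[Thaddeus \cite{th}]\label{thad}
Let $m+2n+3r=3g-3$ and $q=m+r+1-g$. Then
$$
\int_{M(2,K(p))}\alpha^m\beta^n\gamma^r
=(-1)^{g-r}\frac{g!\,m!}{(g-r)!\,q!}\,2^{2g-2-r}(2^q-2)B_q ,
$$
where $B_q$ is the Bernoulli number. For $q<0$ the integral is $0$.
\end{prop}

The Hecke correspondence is the $\PP^1$-bundle $\pi:H\ra M(2,K(p))$ of rank one
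quotients of $\cE|_{\{p\}\times M(2,K(p))}$. Its points are the sequences
$$
0\ra F\ra E\ra\CC(p)\ra0
$$
with $E\in M(2,K(p))$. Line subsheaves of $E$ have degree at most $g-1$, so $F$ is
semistable, with determinant $K$. Conversely, if $F\in M(2,K)$, every non-trivial
extension of $\CC(p)$ by $F$ is a stable bundle, so $F$ occurs for a
one-dimensional family of points of $H$.

Put $h:=c_1(\cO_H(1))$ and $y:=2h-\alpha$. The projective bundle formulae read
\begin{equation}\label{eqy}
y^2=\beta,\qquad \pi_*1=0,\qquad\pi_*y=2 .
\end{equation}
We give $h,\alpha,\beta,\gamma$ the weights $1,1,2,3$.

Let $B_H(k)\subset H$ be the locus where $h^0(F)\ge k$. Following Mukai
\cite{m,m1}, we describe it as a Lagrangian degeneracy locus. Let $\cF$ be the
universal kernel on $C\times H$, let $p_2$ be the projection to $H$, and let $D$ be
a sum of $d\ge g$ distinct points of $C$. Since $\det\cF=K\boxtimes L$, the sum of
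the residues of $s\wedge s'$ along $D$ is an $L$-valued symplectic form on the
bundle $p_{2*}(\cF(D)/\cF(-D))$ of rank $4d$. Semistability gives
$H^0(F(-D))=H^1(F(D))=0$. Together with the residue theorem, this shows that
$$
U:=p_{2*}\cF(D)\qquad\mbox{and}\qquad V:=p_{2*}(\cF/\cF(-D))
$$
are Lagrangian subbundles. Their fibres intersect in $H^0(F)$.

For a power series $c=\sum_{n\ge0}c_nt^n$, with $c_n=0$ for $n<0$, write
$$
\Delta(c):=\det\,(c_{k+1-2i+j})_{1\le i,j\le k}.
$$
By the formula for Lagrangian degeneracy loci \cite[equation (4)]{f}, the virtual
fundamental class of $B_H(k)$ is
\begin{equation}\label{eqb}
b_H(k)=\Delta\left(c_t(U^\vee\otimes\sqrt L)+c_t(V^\vee\otimes\sqrt L)\right).
\end{equation}
Here $c_t$ is the Chern polynomial and $\sqrt L$ is a formal line bundle with
$c_1=\frac\alpha2$. We use the standard properties of such loci. Every component of
$B_H(k)$ has codimension at most $N$, that is, dimension at least $\beta(2,K,k)+1$.
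The class $b_H(k)$ is supported on $B_H(k)$. If all components have codimension $N$,
it is a combination of their classes with positive coefficients.

\section{Stable bundles and the class $b_H(k)$}

Let $S\subset B_H(k)$ be the closed subset on which $F$ is not stable.

\begin{lem}\label{lemS}
If $C$ is a Petri curve and $(g,k)\ne(2,2),(4,4)$, then $S$ is empty or
$\dim S\le\beta(2,K,k)$.
\end{lem}

\begin{proof}
At a point of $S$, the bundle $F$ has a line subbundle $M$ of degree $g-1$. Since
$E$ is stable, $M$ is a subbundle of $E$ and the extension
$$
0\ra M\ra E\ra KM^{-1}(p)\ra0
$$
does not split. Moreover, $F$ is the inverse image of $KM^{-1}$. The point is
therefore determined by $M$ and the line spanned by the extension class
$$
\xi\in H^1(K^{-1}M^2(-p))=H^0(K^2M^{-2}(p))^\vee .
$$
This space has dimension $g$ for every $M$. Put $s:=h^0(M)=h^0(KM^{-1})$, so that
$k\le2s$ and $g\ge s^2$. We bound the dimension $n_s$ of the part of $S$ arising
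from a given $s$.

If $k\le2s-1$, we use $n_s\le(g-s^2)+(g-1)$ and $N\le s(2s-1)$ to get
$$
\beta(2,K,k)-n_s\ge(g-s^2)+s-2\ge0 ,
$$
where for $s=1$ the last inequality says that $g\ge2$.

If $k=2s$, every section of $KM^{-1}$ lifts to $F$. So $\xi$ annihilates the image of
$$
H^0(KM^{-1})\otimes H^0(KM^{-1})\ra H^0(K^2M^{-2})\subset H^0(K^2M^{-2}(p)).
$$
This image has dimension at least $2s-1$, since at least that many orders of
vanishing at $p$ occur in it. Hence $n_s\le(g-s^2)+(g-2s)$ and
$$
\beta(2,K,k)-n_s\ge(g-s^2)+s-3 .
$$
The right hand side is negative only for $(g,s)=(2,1)$ and $(4,2)$, which are the
excluded cases.
\end{proof}

\begin{theorem}\label{thmA}
Let $(g,k)\ne(2,2),(4,4)$. If $C$ is a Petri curve and $b_H(k)\ne0$, then
$B(2,K,k)\ne\emptyset$. For general $C$, the converse also holds.
\end{theorem}

\begin{proof}
If $b_H(k)\ne0$, then $B_H(k)$ is non-empty of dimension at least
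$\beta(2,K,k)+1$. By Lemma \ref{lemS} it has a point outside $S$, so
$B(2,K,k)\ne\emptyset$.

For the converse we use, as in \cite{lnp}, Teixidor's theorem \cite{t2} that on a
general curve every component of $B(2,K,k)$ has dimension $\beta(2,K,k)$. If
$B(2,K,k)\ne\emptyset$, this and Lemma \ref{lemS} show that $B_H(k)$ is non-empty of
pure codimension $N$. Then $b_H(k)$ is the class of a non-zero effective cycle on a
projective variety, and so is non-zero.
\end{proof}

\section{A product formula}

The determinant $\Delta$ satisfies
\begin{equation}\label{eqeven}
\Delta(\varepsilon c)=\varepsilon_0^k\,\Delta(c)\qquad
\mbox{for every even series }\ \varepsilon=\sum_{r\ge0}\varepsilon_rt^{2r}.
\end{equation}
Indeed, multiplication by $\varepsilon$ replaces the row
$R_i=(c_{k+1-2i+j})_{1\le j\le k}$ by $\sum_r\varepsilon_rR_{i+r}$, and $R_i=0$ for
$i>k$. Define
$$
P_k(h,\beta,\gamma):=\Delta\Bigg(1+\exp\sum_{n\ge0}
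\frac{h\beta^n-2n\beta^{n-1}\gamma}{4^n}\cdot\frac{t^{2n+1}}{2n+1}\Bigg).
$$
This polynomial is homogeneous of weight $N$. It is the same as the polynomial $P_k$
of \cite{lnp}, and we include the computation from which it arises.

\begin{lem}\label{lemP}
The polynomial $P_k$ represents the class $b_H(k)$.
\end{lem}

\begin{proof}
From $\ch\cF=\ch\cE-e^h\varphi$ and \eqref{eqE} we get
$$
c_1(\cF)=\alpha+(2g-2)\varphi,\qquad
\delta:=c_1(\cF)^2-4c_2(\cF)=\beta-4\psi-4h\varphi .
$$
The Chern roots of $\cF$ are $\frac12(c_1(\cF)\pm\sqrt\delta)$, so
Grothendieck-Riemann-Roch gives
\begin{align*}
e^{-\alpha/2}\ch U&=p_{2*}\left((1+d\varphi)\cdot2\cosh(\sqrt\delta/2)\right)\\
&=\sum_{n\ge0}\frac2{4^n(2n)!}
\left(d\beta^n-4nh\beta^{n-1}+8n(n-1)\beta^{n-2}\gamma\right).
\end{align*}
Hence the power sums of the Chern roots of $U^\vee\otimes\sqrt L$ are
$$
\sigma_{2n}=2d\,(\beta/4)^n,\qquad
\sigma_{2n+1}=4^{-n}(h\beta^n-2n\beta^{n-1}\gamma).
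$$
In $c_t(U^\vee\otimes\sqrt L)=\exp\sum_{j\ge1}(-1)^{j-1}\sigma_jt^j/j$, the terms
with $j$ even contribute the factor $(1-\beta t^2/4)^d$. This factor equals
$c_t(V^\vee\otimes\sqrt L)$, because $V$ is the sum of the restrictions of $\cF$ to
the points of $D$. By \eqref{eqeven}, we may remove it from both terms of \eqref{eqb}.
\end{proof}

Recall the polynomial $f_k$ from \eqref{eqf}. It is monic of degree $N$, its roots
are $0,\pm1,\dots,\pm(k-1)$, and $f_k(-x)=(-1)^Nf_k(x)$.

\begin{prop}\label{propP}
Let $\ell>2k$ be a prime. Then $P_k$ has coefficients in $\ZZ_{(\ell)}$, and
$P_k(x,1,0)=\lambda_kf_k(x)$ with $\lambda_k$ a unit of $\ZZ_{(\ell)}$.
\end{prop}

\begin{proof}
The first assertion holds because $\Delta$ involves only the coefficients of $t^n$
with $n<2k$. For the second, put $(h,\beta,\gamma)=(x,1,0)$ and $u=t/2$. The series
defining $P_k$ becomes
$$
1+\left(\frac{1+u}{1-u}\right)^x=\left((1+u)^{-x}+(1-u)^{-x}\right)\cdot(1+u)^x .
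$$
The first factor on the right is even with constant term $2$. So \eqref{eqeven} gives
$$
P_k(x,1,0)=2^{k-N}\det\binom x{k+1-2i+j}_{1\le i,j\le k}.
$$
The hook-content formula \cite[I.3, Example 4]{mac} states that, for any partition
$\mu$,
$$
\det\binom x{\mu_i-i+j}=\prod_{(i,j)\in\mu}\frac{x+i-j}{\operatorname{hook}(i,j)} .
$$
For $\mu=(k,k-1,\dots,1)$ the product of the numerators is $f_k(x)$, and all hook
lengths are at most $2k-1$.
\end{proof}

\begin{rem}
{\rm For $1\le i\le k-1$, the root $i$ of $f_k$ has multiplicity
$\lfloor\frac{k-i+1}2\rfloor$. By homogeneity, the same is true of the root
$\frac1{i^2}$ of $P_k(1,\beta,0)$. This proves \cite[Conjecture 4.9]{lnp}. Our use of
\eqref{eqeven} is a form of the classical fact that the Schur $Q$-function of a
staircase is $2^k$ times its ordinary Schur function (see \cite[III.8]{mac}).}
\end{rem}

\section{Reduction modulo a prime}

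In this section $\ell$ is an odd prime and congruences are taken in $\ZZ_{(\ell)}$
modulo $\ell$. For $m\ge0$ (with $0^0=1$), we have
\begin{equation}\label{eqsum}
\sum_{x\in\FF_\ell}x^m=
\begin{cases}-1&\mbox{if $m$ is a positive multiple of $\ell-1$,}\\
\phantom{-}0&\mbox{otherwise.}\end{cases}
\end{equation}
The theorem of von Staudt and Clausen says that $B_q\in\ZZ_{(\ell)}$ unless $q$ is a
positive multiple of $\ell-1$, in which case $\ell B_q\equiv-1$.

For $g=\ell$, the next lemma recasts the congruences of \cite[Lemma 5.1]{lnp} as a
sum over $\FF_\ell$. The use of $\gamma$ to lower the genus is due to Thaddeus
\cite{th}.

\begin{lem}\label{lemsum}
Let $g\ge\ell$ and let $R\in\ZZ_{(\ell)}[\alpha,\beta,\gamma]$ be homogeneous of
weight $3\ell-3$. Then
$$
\frac{\ell!}{2^{g-\ell}g!}\int_{M(2,K(p))}\gamma^{g-\ell}R\ \equiv\
\sum_{x\in\FF_\ell}R(x,1,0).
$$
\end{lem}

\begin{proof}
We may take $R=\alpha^m\beta^n\gamma^r$. Put
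$$q:=m+r+1-\ell=2(\ell-1-n-r).$$
If $q<0$, both sides vanish. Otherwise $q\le m$, $q\le2\ell-2$, and by Proposition
\ref{thad} the left hand side is
$$
(-1)^{\ell-r}2^{2\ell-2-r}(2^q-2)\cdot\tau,\qquad\mbox{where }\
\tau:=\frac{\ell!}{(\ell-r)!}\cdot\frac{m!}{q!}\cdot B_q .
$$

Suppose $r>0$. Then $\ell$ divides $\ell!/(\ell-r)!$ and $q<2\ell-2$. So
$B_q\in\ZZ_{(\ell)}$ unless $q=\ell-1$. In that case $r\le\frac{\ell-1}2$, so $m>q$ and
$\ell$ divides $m!/q!$ as well. Either way $\tau\equiv0$, as required.

Suppose $r=0$. Then $m!/q!=(q+1)\cdots(q+\ell-1)$ is divisible by $\ell$ unless $q=0$,
since $q$ is even and less than $2\ell$. So $\tau\equiv0$ unless $q$ is $0$, $\ell-1$
or $2\ell-2$, that is, unless $m$ is a positive multiple of $\ell-1$. In these three
cases $\tau$ is congruent to $(\ell-1)!$, $-(\ell-2)!$ and $2(\ell-3)!$ respectively.
Each of these is $\equiv-1$ by Wilson's theorem, and the factor in front of $\tau$ is
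$\equiv1$ by Fermat's theorem. This agrees with \eqref{eqsum}.
\end{proof}

\begin{prop}\label{crit}
Let $2k<\ell\le g$. If $f_k$ has a multiple $G$ in $\ZZ[x]$ with
$$
\deg G\le3\ell-2\qquad\mbox{and}\qquad\sum_{x\in\FF_\ell}G(x)\ne0\ \mbox{ in }\FF_\ell,
$$
then $b_H(k)\ne0$.
\end{prop}

\begin{proof}
By linearity we may take $G=x^af_k$. An odd polynomial has sum zero, so $a+N$ is even,
and $a+N+2b=3\ell-3$ for some integer $b\ge0$. Put $Q:=h^a\beta^bP_k$. Since
$h=\frac12(\alpha+y)$, it follows from \eqref{eqy} that $\pi_*(yQ)$ is represented by
$$
R:=Q\left(\tfrac{\alpha+\sqrt\beta}2,\beta,\gamma\right)
+Q\left(\tfrac{\alpha-\sqrt\beta}2,\beta,\gamma\right)
\in\ZZ_{(\ell)}[\alpha,\beta,\gamma].
$$
The maps $x\mapsto\frac{x\pm1}2$ permute $\FF_\ell$. So, by Proposition \ref{propP},
$$
\sum_{x\in\FF_\ell}R(x,1,0)=2\sum_{x\in\FF_\ell}Q(x,1,0)
=2\lambda_k\sum_{x\in\FF_\ell}G(x)\ne0 .
$$
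By Lemma \ref{lemsum}, the class of $R$ is non-zero. By Lemma \ref{lemP}, this class
is $\pi_*(yh^a\beta^b\,b_H(k))$.
\end{proof}

\begin{theorem}\label{thmB}
Let $\ell$ be a prime with $\ell>2k$ and $\ell-1\ge\frac{k(k-3)}4$. If $g\ge\ell$,
then $b_H(k)\ne0$. If in addition $C$ is a Petri curve, then $B(2,K,k)\ne\emptyset$.
\end{theorem}

\begin{proof}
Take
$$
G(x):=f_k(x)\prod_{j=k+1}^{\ell-k}(x-j).
$$
Its degree is $\frac{k(k-3)}2+\ell\le3\ell-2$, and $x=k$ is the only point of
$\FF_\ell$ at which it is non-zero. So $b_H(k)\ne0$ by Proposition \ref{crit}. Since
$g>2k$, Theorem \ref{thmA} gives the last assertion.
\end{proof}

We recover Theorem 5.3 and Corollary 5.5 of \cite{lnp}.

\begin{cor}
{\rm(i)} The class $b_H(k)$ is non-zero whenever $g$ is an odd prime and
$g-1\ge\max\{\frac{k(k-1)}4,2k-1\}$.

{\rm(ii)} For $k\ge8$, denote by $g_k$ the least prime with
$g_k-1\ge\frac{k(k-1)}4$. In every genus $g\ge g_k$ we have $b_H(k)\ne0$, and
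$B(2,K,k)\ne\emptyset$ on Petri curves.
\end{cor}

\begin{proof}
For (i) take $\ell=g$, which exceeds $2k$ because it is odd and at least $2k$. For
(ii) take $\ell=g_k$. This exceeds $2k$ because $g_8=17$ and $\frac{k(k-1)}4\ge2k$ for
$k\ge9$.
\end{proof}

\section{A result for large $k$}

Another way to control the sum in Proposition \ref{crit} is to take for $G$ a second
derivative.

\begin{theorem}\label{thmC}
The conclusions of Theorem \ref{thmB} also hold for every prime $\ell>2k$ with
$6\ell\ge k^2+9k-2$.
\end{theorem}

\begin{proof}
The hypothesis says that $a:=3\ell-1-N-2(2k-1)\ge0$. So
$$
T(x):=x^af_k(x)\prod_{|j|<k}(x-j)^2=\sum_nT_nx^n
$$
is a monic polynomial of degree $3\ell-1$. Each root of $f_k$ has multiplicity in $T$
at least two more than in $f_k$. Hence $G:=T''$ is a multiple of $f_k$ in $\ZZ[x]$, of
degree $3\ell-3$. By \eqref{eqsum}, we have in $\FF_\ell$
$$
-\sum_{x\in\FF_\ell}G(x)
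=(\ell+1)\ell\,T_{\ell+1}+2\ell(2\ell-1)\,T_{2\ell}+(3\ell-1)(3\ell-2)=2 .
$$
Now apply Proposition \ref{crit} and Theorem \ref{thmA}.
\end{proof}

\begin{cor}\label{corC}
Let $\epsilon>0$. For all sufficiently large $k$, we have $B(2,K,k)\ne\emptyset$ on
every Petri curve of genus $g\ge(\frac16+\epsilon)k^2$.
\end{cor}

\begin{proof}
For large $k$, the prime number theorem provides a prime $\ell$ between
$\frac16(k^2+9k)$ and $(\frac16+\epsilon)k^2$, and Theorem \ref{thmC} applies.
\end{proof}

The constant $\frac16$ cannot be lowered, since on a general curve $B(2,K,k)$ is empty
when $\beta(2,K,k)<0$ \cite{t2}.

\end{document}
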